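# A short self-contained proof of Bary-Soroker's theorem on projective pairs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bary-Soroker proved that PAC extensions of PAC fields correspond to projective pairs of profinite groups. His proof rests on Pop's theorem on split embedding problems and on a theory of geometric solutions of double embedding problems. We give a short proof, valid in all characteristics, that assumes neither. The Galois cover it needs is generated by the coordinates of one element of a group ring, which is computed term by term by partial fractions.

## 1. Introduction

Varieties are geometrically integral. Homomorphisms of profinite groups are continuous, and their subgroups are closed.

A field $K$ is *PAC* if every $K$-variety has a $K$-point. Such a field is infinite. An extension $M/K$ is *PAC* if every $M$-variety with an étale map to some $\mathbb A^r_M$ has an $M$-point lying over $K^r$. This is the definition of Jarden and Razon [JR], with their separable rational map restricted to an open set where it is étale. It implies that $M$ is a PAC field. We write $\rho\colon \operatorname{Gal}(M)\to\operatorname{Gal}(K)$ for restriction.

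A pair $\Gamma\le\Lambda$ of profinite groups is *projective* if the following holds. Let $\beta\colon H\to B$ and $\nu\colon\Lambda\to B$ be epimorphisms with $H$ finite, and let $G\le H$ satisfy $\beta(G)=\nu(\Gamma)$. Then there is $\theta\colon\Lambda\to H$ with $\beta\theta=\nu$ and $\theta(\Gamma)\le G$. Omitting $\Gamma$ and $G$ gives the definition of a *projective group* $\Lambda$.

**Theorem 1** (Bary-Soroker [B1, Theorem 1.1]).

(a) *If $M$ is a PAC extension of a PAC field $K$, then $\rho$ is injective and $(\operatorname{Gal}(M),\operatorname{Gal}(K))$ is projective.*

(b) *An algebraic extension $M$ of a PAC field $K$ is PAC over $K$ if and only if $(\operatorname{Gal}(M),\operatorname{Gal}(K))$ is projective.*

(c) *Every projective pair is isomorphic to $(\operatorname{Gal}(M),\operatorname{Gal}(K))$ for a separable algebraic PAC extension $M$ of a PAC field $K$.*

### Previous work

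The only earlier proof I know is that of [B1]. It uses several results of [B2]: the reduction to separable algebraic extensions, and the description of the PAC property by geometric solutions of double embedding problems. It also uses the theorems of Ax and of Lubotzky and van den Dries.

Its deepest input is Pop's theorem [P]: over a PAC field $K$, every finite split embedding problem has a regular solution over $K(x)$. This grew out of Harbater's patching [H]. The most elementary proof I know is the algebraic patching of Haran–Völklein [HV] and Haran–Jarden [HJ], presented in [J, Chapters 1–5]. It requires:

- rings of convergent power series and Weierstrass preparation;
- an intersection theorem for their fraction fields, and matrix factorization over these fields;
- cyclic covers given by convergent series;
- a gluing theorem for induced algebras, and a proof that the glued algebra is a field.

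### What is new

The statements in this paper are known. The contribution is a simpler proof. Its main new part is the one-page construction in §2, which replaces the whole list above. It rests on three observations.

1. By induction, only kernels generated by elements of one prime order matter. For these, one interpolation formula gives the local data in every characteristic.
2. Only series congruent to $1$ modulo $t$ have to be factored. This is a recursion with a unique solution, so it is automatically Galois equivariant.
3. The group acts by permuting the coordinates of the solution, and these already lie in a field. The invariants are rational functions because their poles have bounded order.

Theorem 1 then follows from one specialization lemma, with no preliminary reduction for transcendental or inseparable $M/K$. Beyond basic algebra, we use only Galois descent for affine varieties and the following standard fact.

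**Bertini–Noether** [FJ, Proposition 9.4.3]. *If a polynomial $f$ over a domain $C$ is absolutely irreducible, there is $0\neq c\in C$ such that $f$ stays absolutely irreducible under every homomorphism from $C[1/c]$ to a field.*

Several ideas are borrowed. Assembling a cover from cyclic pieces is due to Harbater, and placing the pieces on free Galois orbits is as in [HJ]. The recursion is the simplest case of Cartan factorization; compare [HH]. Generating an extension by the entries of one matrix obtained by factorization is familiar from differential Galois theory [HHM]. Lemma 4 is the field crossing argument; see [FJ] and [B2]. Lemmas 5 and 7 are classical, and I include their short proofs for completeness.

## 2. Construction of the cover

In this section $K$ is an infinite field and $L/K$ is a finite Galois extension with group $\Delta$. Let $\Delta$ act on a finite group $N\ne1$ that is generated by elements of a prime order $\ell$. Assume that $L$ contains a root $\zeta$ of $1+X+\dots+X^{\ell-1}$. In characteristic $\ell$ this means $\zeta=1$.

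Put $K'=K((t))$ and $L'=L((t))=L\otimes_KK'$.

**Proposition 2.** *There is a Galois extension $F'/K'(x)$ with group $N\rtimes\Delta$ such that $F'$ is a regular extension of $L'$ and the group acts on $L'$ through its projection to $\Delta$.*

*Proof.* The extension $L/K$ has infinitely many primitive elements, so $L$ contains infinitely many free $\Delta$-orbits. Choose a separate orbit for each element $g\in N$ of order $\ell$. Label one point of it by $(g,\zeta)$, and transport the label by $\Delta$. This gives a finite $\Delta$-stable set $\Sigma\subset L$ with labels $(g_a,\zeta_a)$, $a\in\Sigma$, such that the $g_a$ generate $N$ and
$$g_{\sigma a}=\sigma(g_a),\qquad \zeta_{\sigma a}=\sigma(\zeta_a)\qquad(\sigma\in\Delta).$$

We work in the domain $L(x)[[t]]$, with the subrings
$$R_0=L[[t]]\big[\tfrac1{x-a}:a\in\Sigma\big],\qquad R=L\big[\tfrac1{x-a}:a\in\Sigma\big][[t]],$$
$$R_a=\Big\{\sum f_it^i:\ \text{the } f_i\in L(x)\text{ have poles of bounded order at }a\Big\}.$$
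By partial fractions, the coefficients of a series in $R\cap\bigcap_aR_a$ lie in the $L$-span of $1$ and finitely many functions $(x-a)^{-j}$. Hence
$$R\cap\bigcap_{a\in\Sigma}R_a=R_0.\tag{1}$$

**Step 1: local elements.** Fix $a\in\Sigma$. The map $W\mapsto\zeta_aW+1$ cyclically permutes the $\ell$ distinct elements $c_i=\sum_{0\le j<i}\zeta_a^j$, $0\le i<\ell$, where $c_0=0$. Put $q(W)=\prod_i(W-c_i)$. By Lagrange interpolation there is a unique polynomial $P(W)$ of degree $<\ell$, with coefficients in the group ring $L[N]$, such that $P(c_i)=g_a^i$ for all $i$. Then
$$q(\zeta_aW+1)=q(W),\qquad P(\zeta_aW+1)=P(W)\,g_a.$$
The first identity holds because $\zeta_a^\ell=1$. The second holds because both sides have degree $<\ell$ and agree at every $c_i$.

Since $0$ is a simple root of $q$, there is a unique $w_a\in tL[\frac1{x-a}][[t]]$ with
$$q(w_a)=\frac t{x-a}.$$
The formula $v(\sum f_it^i)=\min_i\operatorname{ord}_af_i$ defines an integer-valued valuation on $R_a$. Extend it to $\operatorname{Frac}(R_a)(w_a)$. From $v(q(w_a))=-1$ we get $v(w_a)=-1/\ell$, so $w_a$ has degree $\ell$ over $\operatorname{Frac}(R_a)$.

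Thus $R_a[w_a]$ is free over $R_a$ with basis $1,w_a,\dots,w_a^{\ell-1}$, and $w_a\mapsto\zeta_aw_a+1$ defines an $R_a$-automorphism $\tau_a$ of order $\ell$. Its fixed ring is $R_a[w_a]\cap\operatorname{Frac}(R_a)=R_a$. The element $Z_a=P(w_a)$ of the group ring $R_a[w_a][N]$ satisfies
$$Z_a\equiv1\pmod t,\qquad \tau_a(Z_a)=Z_ag_a.\tag{2}$$

**Step 2: the global element.** *There is a unique $Y=1+\sum_{i\ge1}Y_it^i\in R[N]$ such that each $Y_i$ with $i\ge1$ vanishes at $x=\infty$ and, for each $a\in\Sigma$, no coefficient of $YZ_a^{-1}$ has a pole at $a$.*

Indeed, the coefficient of $t^i$ in $YZ_a^{-1}$ is $Y_i$ plus an element of $L(x)[N]$ determined by $Y_1,\dots,Y_{i-1}$ and $Z_a$. So the condition prescribes the principal part of $Y_i$ at each $a\in\Sigma$. The sum of these principal parts is the unique choice for $Y_i$.

Write $Y=\sum_{n\in N}y_n\,n$ and put
$$D=R_0[y_n:n\in N]\subseteq R,\qquad F'=\operatorname{Frac}(D).$$
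Expansion at $x=\infty$ embeds $R$ in $L[[1/x]][[t]]=L[[t]][[1/x]]$. Hence $F'$ embeds in $L'((1/x))$ over $L'$. So $F'/L'$ is regular, and $\operatorname{Frac}(R_0)$ is the rational function field $L'(x)$.

**Step 3: the action of $N$.** We have $Y=(YZ_a^{-1})Z_a$, and the first factor lies in $R_a[N]$. Therefore $D\subseteq R_a[w_a]$, and (2) gives $\tau_a(Y)=Yg_a$. So $\tau_a$ permutes the $y_n$ and restricts to an $R_0$-automorphism of $D$.

The $g_a$ generate $N$. Composing the $\tau_a$, we obtain for each $m\in N$ an $R_0$-automorphism $\alpha_m$ of $D$ with
$$\alpha_m(Y)=Ym.$$
This equation determines $\alpha_m$, so $m\mapsto\alpha_m$ is a homomorphism. It is injective because $Y\equiv1\pmod t$.

An $N$-invariant element of $D$ is fixed by every $\tau_a$, so it lies in every $R_a$. By (1), $D^N=R_0$. Hence $F'/L'(x)$ is Galois with group $N$.

**Step 4: the action of $\Delta$.** Let $\Delta$ act on $L(x)[[t]]$ coefficientwise, fixing $x$ and $t$, and on the group ring by $\sigma(\sum f_nn)=\sum\sigma(f_n)\sigma(n)$. The choice of labels gives $\sigma(Z_a)=Z_{\sigma a}$. By uniqueness in Step 2, $\sigma(Y)=Y$, that is, $\sigma(y_n)=y_{\sigma(n)}$. So $\Delta$ acts on $D$.

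Since $\alpha_m(y_n)=y_{nm^{-1}}$, we have $\sigma\alpha_m\sigma^{-1}=\alpha_{\sigma(m)}$. Thus $N\rtimes\Delta$ acts faithfully on $F'$, with fixed field $L'(x)^\Delta=K'(x)$. ∎

**Corollary 3.** *If $K$ is PAC, there is a Galois extension $F/K(x)$ with group $N\rtimes\Delta$ such that $F$ is a regular extension of $L$ and the group acts on $L$ through its projection to $\Delta$.*

*Proof.* Choose a primitive element $z$ of $F'^{\Delta}/K'(x)$ that is integral over $K'[x]$. Then $F'=L'(x,z)$. The monic minimal polynomial $f\in K'[x][X]$ of $z$ has degree $|N|$, and it is absolutely irreducible because $F'/L'$ is regular. Write
$$\alpha_n(z)=r_n(x,z)/d(x)\qquad(n\in N),$$
with $d\in K'[x]$ monic and $r_n\in L'[x][X]$ of degree $<|N|$ in $X$.

Choose a finitely generated $K$-algebra $C\subset K'$ such that $f,d$ have coefficients in $C$ and the $r_n$ have coefficients in $L\otimes_KC$. Then $N\rtimes\Delta$ acts on the subring
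$$(L\otimes_KC)[x,1/d][X]/(f)$$
of $F'$, fixing $C[x,1/d]$. After inverting an element of $C$, every $K$-homomorphism $C\to K$ keeps the $r_n$ distinct and, by Bertini–Noether, keeps $f$ absolutely irreducible. Such a homomorphism exists because $K'/K$ is regular and $K$ is PAC.

Applying it, we get an action of $N\rtimes\Delta$ on the field $F=L(x)[X]/(\bar f)$, which is regular over $L$. The action is faithful and fixes $K(x)$. Since $[F:K(x)]=|N||\Delta|$, the claim follows. ∎

## 3. Specialization

Let $E/K$ be a finitely generated regular extension, let $F/E$ be finite Galois with group $H$, and put $L=F\cap K_s$. Then $F/L$ is regular and $H\to\operatorname{Gal}(L/K)$ is onto. For any field extension $M/K$, call a homomorphism $\eta\colon\operatorname{Gal}(M)\to H$ a *lift* if $\eta(\gamma)|_L=\gamma|_L$ for all $\gamma$.

Choose a primitive element $\xi$ of $F/E$. Choose a finitely generated $K$-algebra $S_0$ with fraction field $E$ that contains the coefficients of the minimal polynomial of $\xi$ and the inverse of its discriminant. Then $S=S_0[\xi]$ is étale over $S_0$. By enlarging $S_0$, we arrange that $S$ is $H$-stable and contains $L$ and any prescribed finite subset of $F$. If $E=K(x)$, we can take $S_0=K[x,1/d]$ for some $d$.

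**Lemma 4.**

(i) *Let $\varphi\colon S\to M_s$ be an $L$-homomorphism with $\varphi(S_0)=K$. Then $\varphi(S)\subseteq K_s$, and for each $\sigma\in\operatorname{Gal}(K)$ there is a unique $\theta(\sigma)\in H$ with $\sigma\circ\varphi=\varphi\circ\theta(\sigma)$. The map $\theta$ is a lift.*

(ii) *For each lift $\eta\colon\operatorname{Gal}(M)\to H$ there is an $M$-variety $V_\eta$, étale over $\operatorname{Spec}(S_0\otimes_KM)$, whose $M$-points are the $L$-homomorphisms $\varphi\colon S\to M_s$ with $\gamma\circ\varphi=\varphi\circ\eta(\gamma)$ for all $\gamma$. The point $\varphi$ lies over $\varphi|_{S_0}$.*

*Proof.* (i) The elements $\varphi(h\xi)$, $h\in H$, are the distinct roots of a separable polynomial over $K$. So the extensions of $\varphi|_{S_0}$ to $S$ are exactly the distinct maps $\varphi\circ h$, and $\sigma\circ\varphi$ is one of them. Uniqueness makes $\theta$ a homomorphism. Its kernel is open, and restricting the identity to $L$ shows that it is a lift.

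(ii) The $M_s$-algebra $S\otimes_LM_s$ is geometrically integral because $F/L$ is regular, and it is étale over $S_0\otimes_KM_s$. The maps $\eta(\gamma)\otimes\gamma$ define a continuous semilinear action of $\operatorname{Gal}(M)$ on it. Let $V_\eta$ be the spectrum of the ring of invariants. By Galois descent, $V_\eta$ is an $M$-form of $\operatorname{Spec}(S\otimes_LM_s)$, and its $M$-points are the equivariant $M_s$-homomorphisms $S\otimes_LM_s\to M_s$. ∎

**Lemma 5** (Ax). *Let $K$ be PAC and let $\beta\colon H\to B$ be an epimorphism of finite groups. For every homomorphism $\nu\colon\operatorname{Gal}(K)\to B$ there is $\theta\colon\operatorname{Gal}(K)\to H$ with $\beta\theta=\nu$.*

*Proof.* Replacing $B$ by the image of $\nu$ and $H$ by its preimage, we may assume that $B=\operatorname{Gal}(L/K)$ and $\nu$ is restriction. Let $H$ act on the rational function field $F=L(x_h:h\in H)$, through $\beta$ on $L$ and by left translation on the variables. Then $E=F^H$ is regular over $K$, so there is a $K$-homomorphism $S_0\to K$. Extend it to $S\to K_s$, and compose with an element of $H$ to make it the identity on $L$. Now apply Lemma 4(i). ∎

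## 4. Proof of Theorem 1(a)

**Proposition 6.** *Let $M$ be a PAC extension of a PAC field $K$, and let $\beta\colon H\to B$ be an epimorphism of finite groups. Suppose that $\nu\colon\operatorname{Gal}(K)\to B$ and $\eta\colon\operatorname{Gal}(M)\to H$ satisfy $\beta\eta=\nu\rho$. Then there is $\theta\colon\operatorname{Gal}(K)\to H$ with $\beta\theta=\nu$ and $\theta\rho=\eta$.*

*Proof.* Induct on $|\ker\beta|$, the case $\ker\beta=1$ being clear. Let $\ell$ be a prime dividing $|\ker\beta|$. Let $N$ be generated by all elements of order $\ell$ in $\ker\beta$, so that $1\ne N\trianglelefteq H$. Apply the induction hypothesis to $H/N\to B$, and then Lemma 5 to $H\to H/N$. This gives $\theta_0\colon\operatorname{Gal}(K)\to H$ with
$$\beta\theta_0=\nu,\qquad \theta_0\rho\equiv\eta\pmod N.$$

Choose a finite Galois extension $L/K$ containing a root of $1+X+\dots+X^{\ell-1}$, such that $\theta_0$ factors through $\Delta=\operatorname{Gal}(L/K)$. Let $\Delta$ act on $N$ by conjugation through $\theta_0$. Define homomorphisms
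$$\pi\colon N\rtimes\Delta\to H,\qquad \pi(n,\sigma)=n\,\theta_0(\sigma),$$
$$\eta'\colon\operatorname{Gal}(M)\to N\rtimes\Delta,\qquad \eta'(\gamma)=\big(\eta(\gamma)\theta_0(\rho\gamma)^{-1},\ \gamma|_L\big).$$
Then $\pi\eta'=\eta$, and $\eta'$ is a lift for the extension $F/K(x)$ of Corollary 3.

Take $S_0=K[x,1/d]$. The variety $V_{\eta'}$ is étale over $\mathbb A^1_M$. Since $M/K$ is PAC, it has an $M$-point $\varphi$ with $\varphi(x)\in K$, and hence $\varphi(S_0)=K$. Let $\theta'\colon\operatorname{Gal}(K)\to N\rtimes\Delta$ be the lift given by Lemma 4(i). For $\gamma\in\operatorname{Gal}(M)$,
$$\varphi\circ\eta'(\gamma)=\gamma\circ\varphi=\varphi\circ\theta'(\rho\gamma).$$
By uniqueness, $\theta'\rho=\eta'$. So $\theta=\pi\theta'$ satisfies $\theta\rho=\eta$. Since $\theta'$ is a lift, $\theta\equiv\theta_0\pmod N$, and so $\beta\theta=\nu$. ∎

Taking $B=1$ shows that every homomorphism from $\operatorname{Gal}(M)$ to a finite group factors through $\rho$. Hence $\rho$ is injective.

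Now let $\beta,\nu,G$ be as in the definition of a projective pair. Since $M$ is PAC, Lemma 5 gives $\eta\colon\operatorname{Gal}(M)\to G$ with $\beta\eta=\nu\rho$. Proposition 6 extends $\eta$ to the required $\theta$. This proves (a). ∎

## 5. Proof of Theorem 1(b)

One direction is (a). For the other, let $M/K$ be algebraic, so that $\rho$ is injective. Let $\Gamma$ be its image, and assume that $(\Gamma,\operatorname{Gal}(K))$ is projective.

Let $V$ be an $M$-variety that is étale over $\mathbb A^r_M$, with coordinates $T=(T_1,\dots,T_r)$. Write $M(V)=M(T,z)$. In characteristic $p$, replacing $z$ by $z^{p^k}$ does not change this field, because $z$ is separable over $M(T)$. We may therefore assume that $z$ is separable algebraic over $K(T)$. Shrinking $V$, we may also assume that
$$V=\operatorname{Spec}M[T,1/e,z],\qquad 0\ne e\in K[T].$$
Here we use that every nonzero element of $M[T]$ divides a nonzero element of $K[T]$.

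Work in an algebraic closure $\Omega$ of $M(V)$. Let $F$ be the Galois closure of $K(T,z)$ over $E=K(T)$. Use the notation of §3, with $T_i,1/e\in S_0$ and $z\in S$. Let $\beta$ and $\nu$ be the restriction maps from $H$ and $\operatorname{Gal}(K)$ onto $\operatorname{Gal}(L/K)$.

Let $G$ be the image of $\operatorname{Aut}(\Omega/M(V))$ in $H$. It fixes $z$. Since $M(V)/M$ is regular, $\operatorname{Aut}(\Omega/M(V))$ maps onto $\operatorname{Gal}(M)$, so $\beta(G)=\nu(\Gamma)$. Projectivity of the pair therefore gives a lift $\theta\colon\operatorname{Gal}(K)\to H$ such that $\theta(\Gamma)$ fixes $z$.

Apply Lemma 4(ii) over $K$. Since $K$ is PAC, $V_\theta$ has a $K$-point $\varphi\colon S\to K_s$. The identity $\sigma\circ\varphi=\varphi\circ\theta(\sigma)$ shows that $\varphi(T)\in K^r$ and that $\Gamma$ fixes $\varphi(z)$. So $\varphi(z)\in M$.

Since $F/L$ is regular, $\varphi$ extends to a $\bar K$-homomorphism from $\bar K[S]\cong S\otimes_L\bar K$ to $\bar K$. Its restriction to $M[T,1/e,z]$ is an $M$-point of $V$ lying over $K^r$. Thus $M/K$ is PAC. ∎

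## 6. Proof of Theorem 1(c)

**Lemma 7** (Lubotzky–van den Dries; see [FJ, Corollary 23.1.2]). *Every projective group $\Lambda$ is the absolute Galois group of a PAC field.*

*Proof.* We first recall Gruenberg's lemma: every epimorphism $\pi\colon\Pi\to\Lambda$ of profinite groups splits. By Zorn's lemma and compactness, we may assume that no proper subgroup of $\Pi$ maps onto $\Lambda$. Let $U$ be open and normal in $\Pi$. Projectivity gives $\theta\colon\Lambda\to\Pi/U$ compatible with the maps to $\Lambda/\pi(U)$. The subgroup $\{g\in\Pi:\theta\pi(g)=gU\}$ meets every coset of $\ker\pi$, so it equals $\Pi$. Thus $\ker\pi\le U$ for every $U$, and $\pi$ is an isomorphism.

Now $\Lambda$ acts faithfully, with open stabilizers, on the rational function field over $\mathbb Q$ whose variables are the cosets of its open normal subgroups. So $\Lambda$ is a Galois group over some field $k$. Splitting $\operatorname{Gal}(k)\to\Lambda$ gives a field $K_0$ with $\operatorname{Gal}(K_0)\cong\Lambda$.

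Given $K_i$ with $\operatorname{Gal}(K_i)\cong\Lambda$, let $E_i$ be the fraction field of the tensor product of the coordinate rings of all affine $K_i$-varieties, one from each isomorphism class. It is regular over $K_i$, so $\operatorname{Gal}(E_i)\to\operatorname{Gal}(K_i)$ is onto. Splitting this map gives an algebraic extension $K_{i+1}/E_i$ for which $\operatorname{Gal}(K_{i+1})\to\operatorname{Gal}(K_i)$ is an isomorphism.

The field $K=\bigcup K_i$ has $\operatorname{Gal}(K)=\varprojlim\operatorname{Gal}(K_i)\cong\Lambda$. Every $K$-variety is defined over some $K_i$, and so has a point in $K_{i+1}$. Hence $K$ is PAC. ∎

Let $(\Gamma,\Lambda)$ be a projective pair. Taking $G=\beta^{-1}(\nu(\Gamma))$ in the definition shows that $\Lambda$ is projective. By Lemma 7, $\Lambda\cong\operatorname{Gal}(K)$ for a PAC field $K$. Let $M$ be the fixed field of $\Gamma$ in $K_s$. Then $M/K$ is PAC by (b). This completes the proof of Theorem 1. ∎

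## References

[B1] L. Bary-Soroker, *Projective pairs of profinite groups*, arXiv:0810.5440.

[B2] L. Bary-Soroker, *On pseudo algebraically closed extensions of fields*, arXiv:0806.3851.

[FJ] M. D. Fried and M. Jarden, *Field Arithmetic*, 2nd ed., Springer, 2005.

[H] D. Harbater, *Galois coverings of the arithmetic line*, Lecture Notes in Math. 1240, Springer, 1987, 165–195.

[HH] D. Harbater and J. Hartmann, *Patching over fields*, Israel J. Math. 176 (2010), 61–107.

[HHM] D. Harbater, J. Hartmann and A. Maier, *Differential Galois groups over Laurent series fields*, arXiv:1501.06884.

[HJ] D. Haran and M. Jarden, *Regular split embedding problems over complete valued fields*, Forum Math. 10 (1998), 329–351.

[HV] D. Haran and H. Völklein, *Galois groups over complete valued fields*, Israel J. Math. 93 (1996), 9–27.

[J] M. Jarden, *Algebraic Patching*, Springer, 2011.

[JR] M. Jarden and A. Razon, *Pseudo algebraically closed fields over rings*, Israel J. Math. 86 (1994), 25–59.

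[P] F. Pop, *Embedding problems over large fields*, Ann. of Math. 144 (1996), 1–34.
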